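\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\SLE}{\mathrm{SLE}(\kappa)}
\newcommand{\SLEr}{\mathrm{SLE}(\kappa;\kappa-6)}
\newcommand{\CLE}{\mathrm{CLE}(\kappa)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\rad}{rad}

\title{Necklaces and the characterization of\\ conformal loop ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

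\begin{document}
\maketitle

\begin{abstract}
Sheffield characterized the conformal loop ensembles $\CLE$, $4<\kappa<8$, by five axioms. We give a simpler proof of his theorem, organized around one recursion. It uses no stable L\'evy processes, no approximation of SLE by jumping processes, and no space-filling SLE. It also gives an elementary proof that the outermost loops are locally finite.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The interfaces of a critical lattice model in a planar domain form a random family of loops. For many models this family is expected to converge to one of the {\bf conformal loop ensembles} $\CLE$ constructed by Sheffield \cite{S}. The main theorem of that paper, Theorem 5.4, supports this expectation when the loops touch the boundary. It lists five properties: conformal invariance, boundary intersection, local finiteness, a conformal Markov property and a renewal property. Every ensemble with these properties is a $\CLE$ with $4<\kappa<8$, and $\CLE$ has them under the following hypothesis.

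\begin{quote}
{\bf (H)} Chordal $\SLE$ and $\SLEr$ are continuous paths, up to and including their endpoints. Up to time reversal, their laws are preserved by the anticonformal maps that exchange the endpoints.
\end{quote}

This was Conjecture 3.11 of \cite{S} and is now a theorem \cite{IG1,IG3}. We prove both halves of the characterization (Theorem \ref{main}). As in \cite{S}, (H) is assumed in one half and is not used in the other. The printed statement of the Markov property needs a small correction, explained in Remark \ref{wording}.

The loops traced by one branch of the exploration tree form what we call a necklace, and a $\CLE$ is a necklace with an independent $\CLE$ in each of its pockets. Working with this recursion, we replace three technical arguments by short ones.

\begin{enumerate}
\item To show that the tree misses no boundary loop, \cite[Lemma 5.2]{S} shifts the root by $\epsilon$ at many random times and controls the total shift by a convergence theorem for jumping Bessel processes. We explore from the opposite side instead. The probability $g$ of a missed loop then satisfies $g\le(1-p)g$ with $p>0$ (Lemma \ref{allfound}).
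\item To identify the exploration path, \cite[Proposition 3.10]{S} uses stable L\'evy processes indexed by Bessel local time. We differentiate the force point (Lemma \ref{force}).
\item In \cite{S}, local finiteness is deduced from the continuity of one branch. This accounts for the loops that the branch traces, but not for those beneath them. The known proof that covers all loops uses the Gaussian free field and space-filling SLE \cite{IG4}. We bound the mean square diameter of the largest loop by the area of the domain (Lemma \ref{areabound}).
\end{enumerate}

We also write out several steps that \cite{S} leaves implicit, such as the exclusion of $\kappa\ge8$.

\subsection{Outline}

Section 2 defines necklaces and recalls the construction of $\CLE$. Section 3 shows that a conformally invariant solution of the recursion is a locally finite $\CLE$; both halves of the theorem use this. Section 4 draws the consequences of (H). Section 5 states and proves the theorem, and Section 6 lists two questions. From \cite{S} we take definitions and ideas, but no lemmas.

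\subsection{Related work}

Three ideas below are Sheffield's: deriving the absence of boundary double points from reversibility, the proof of starting point invariance (Proposition \ref{invariance}), and the construction of the exploration path from the loops. Building $\CLE$ by iterating its boundary loops is developed further in \cite{MSW}. The correspondence between trees and loops is studied for the FK Ising model in \cite{KS}, and the Markov property is extended in \cite{GMQ}. Simple loops are characterized by different axioms in \cite{ShW}.

The deterministic fact behind Lemma \ref{force} is known; see Zhan \cite[Proposition 2.9]{Z}. We include a short proof. Summing over Whitney squares, as in Lemma \ref{areabound}, is a classical device; see for instance \cite{JS}. Doherty and Miller \cite{DM} study sums of squared diameters for CLE by means of space-filling SLE. We know of no earlier source for Lemma \ref{areabound} or for the proof of Lemma \ref{allfound}.

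\section{Necklaces}

\subsection{Loops and pockets}

We regard $\partial\HH$ as the circle $\R\cup\{\infty\}$ and write $B_r=\{z\in\HH:|z|\le r\}$. A {\bf loop} is a nonconstant closed curve in $\HH\cup\partial\HH$, modulo reparameterization, that is a uniform limit of simple ones. It {\bf surrounds} $z$ if it winds around $z$ in the disc model. We write $\cL_I$ for the loops of a family $\cL$ that meet $I$. A family is {\bf locally finite} if, for each $\epsilon>0$, only finitely many members have spherical diameter above $\epsilon$.

A {\bf pocket} of a family $\Gamma$ is a component of $\HH\setminus\overline{\bigcup\Gamma}$ that no loop of $\Gamma$ surrounds. If $\Gamma$ is locally finite and all its loops meet $\partial\HH$, then $\partial\HH\cup\bigcup\Gamma$ is a locally connected continuum. The pockets are then simply connected, and conformal maps from $\HH$ onto them extend continuously to the boundary \cite{Po}. A {\bf copy} of an ensemble in a pocket is its image under such a map.

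\begin{lemma}\label{pocket}
Let $I\subset\partial\HH$ be an open arc. Let $\Gamma$ be a locally finite family of loops, each of which meets $\partial\HH\setminus I$ and visits no point of $I$ twice. If $U$ is a pocket, then $\partial U\cap I$ is empty, a point or an arc, and each of its points is a single prime end of $U$. No loop meets the interior of this arc.
\end{lemma}

\begin{proof}
Two prime ends at $v\in I$ would give a Jordan curve in $U\cup\{v\}$ enclosing part of a loop $L$. This is impossible, since $L\setminus\{v\}$ is connected and reaches $\partial\HH$.

Join two points $v,v'\in\partial U\cap I$ by a crosscut of $U$. Suppose a loop visits the side of the crosscut that contains the subarc $(v,v')$ of $I$. It also visits the other side, and it can change sides only at $v$ and $v'$, once each. So it winds around the crosscut, although $U$ is not surrounded. Hence that side is free of loops.
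\end{proof}

\subsection{Chordal $\SLE$ and $\SLEr$}

For a chordal Loewner chain, write $K_t$ for the hull, $g_t$ for the Loewner map and $W_t$ for the driving function. Let $\ell_t$ be the leftmost real point of the hull and $O_t=g_t(\ell_t^-)$. If $K_t\subset B_r$, then $|g_t(z)-z|\le3r$ and $|W_t|\le2r$. Also $\rad K_1\le4\max(1,\sup_{t\le1}|W_t|)$, where $\rad K=\sup_K|z|$. See \cite[Chapters 3 and 4]{La}.

$\SLE$ is a continuous path \cite{RS,LSW}. For $\kappa\le4$ it is simple and meets the boundary only at its ends. For $\kappa\ge8$ it fills the closed domain. For $4<\kappa<8$ it almost surely misses any given point other than its ends, and it meets both boundary arcs arbitrarily near each end.

Let $4<\kappa<8$. Then $\SLEr$ is the chain for which $X=W-O$ is $\sqrt\kappa$ times a Bessel process of dimension $3-8/\kappa\in(1,2)$ started at $0$, and $O_t=-2\int_0^tX_s^{-1}ds$. Thus
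\begin{equation}\label{sde}
dX_t=\sqrt\kappa\,d\beta_t+\frac{\kappa-4}{X_t}\,dt,\qquad dO_t=-\frac2{X_t}\,dt
\end{equation}
hold in integrated form for all time, with $\beta$ a Brownian motion \cite[Chapter XI]{RY}. By \cite{SW}, an $\SLE$ aimed at $x<0$ obeys \eqref{sde} with $O_t=g_t(x)$ until it separates $x$ from $\infty$. So during an excursion of $X$ from $0$, the chain is an $\SLE$ aimed at $\ell_t$. At a stopping time with $X=0$ it starts afresh.

Until the end of Section 4 we suppose that $\SLEr$ is a continuous path $\gamma$ tending to $\infty$. This is part of (H), and in the converse it will be proved. Both $\gamma$ and $\SLE$ hit both half-lines at arbitrarily large times, by scaling and the zero-one law. Their hulls therefore eventually contain each $B_r$. By scaling again, they contain some $B_r$ at every positive time.

\subsection{Necklaces and exploration trees}

During an excursion interval $(\sigma,\tau)$ of $X$, the path $\gamma$ runs from $x=\ell_\sigma$ to $x'=\ell_\tau<x$. We call this piece an {\bf outer arc} and $[x',x]$ its {\bf span}. The component of $\HH\setminus\gamma$ bordering the span is its {\bf bay}; its boundary lies in the outer arc and the span. In each bay draw an independent $\SLE$ from $x'$ to $x$, the {\bf closing arc}. The two arcs form a counterclockwise loop, which we call a {\bf bead} starting at $x$. After a stopping time in $(\sigma,\tau]$, the rest of the bead is an $\SLE$ aimed at $x$.

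The beads form the {\bf necklace} along $(-\infty,0)$, with root $0$ and target $\infty$. It is locally finite because $\gamma$ is continuous. We define necklaces along other arcs and in other domains by conformal mapping.

The pockets of the necklace are the components cut off on the right of $\gamma$ or on the right of a closing arc. We root each pocket at the point where it is closed. If it borders a real interval, we call that interval its {\bf base}; the root is then the right end of the base. Pockets with base in $(-\infty,0)$ are {\bf lower} pockets. Beads surround open sets, so we may fix $z_0\in\HH$ with
\[
p:=\PP(\text{the necklace surrounds }z_0)>0 .
\]

The {\bf exploration tree} of \cite{S} couples $\SLEr$ branches from one root to all targets. Two branches agree until their targets are separated and are conditionally independent afterwards. The coupling exists by the coordinate change of \cite{SW}. That computation is It\^o's formula applied to \eqref{sde}, so for $\kappa>4$ it remains valid across the zeros of $X$.

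Along the branch to $z$, consider the harmonic measure from $z$ of the boundary arc between the force point and the tip. The outermost loop $L(z)$ is the loop being traced when this measure first reaches $1$, completed along the branches that lead back to its starting point. Throughout, $\CLE$ means the collection of the loops $L(z)$. Its law may a priori depend on the root.

The branch to $z$ follows the beads until $z$ is cut off. If $z$ is cut off on the left, the harmonic measure is $1$ and the current bead is $L(z)$. If it is cut off on the right, the measure is $0$ and the branch starts afresh. The construction therefore has the following description.

\begin{itemize}
\item[(C1)] Each boundary target $c$ gives a necklace $\cN_c$ of loops of the $\CLE$. Given $\cN_c$, the other loops form independent rooted $\CLE$'s in its pockets.
\item[(C2)] $\cN_{c'}$ consists of some beads of $\cN_c$ and, if $c'$ lies in the base of a pocket $U$ of $\cN_c$, the necklace in $U$ aimed at $c'$. If $c$ precedes $c'$ clockwise from the root, the beads of $\cN_{c'}$ that start before $c$ belong to $\cN_c$.
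\end{itemize}

\section{Recursive ensembles}

Call a random ensemble $\cL$ {\bf recursive} if its law is invariant under conformal automorphisms of $\HH$ and it consists of a necklace together with conditionally independent copies of $\cL$ in the pockets. In this section $\cL$ is recursive.

\subsection{An area bound}

\begin{lemma}\label{crossing}
There are $C,\alpha>0$ such that the probability that some loop meets $\overline{B_1}$ and leaves $\overline{B_R}$ is at most $CR^{-\alpha}$. In particular, almost surely no loop passes through a given boundary point.
\end{lemma}

\begin{proof}
If $X_T=0$, each loop lies in the closure of $K_T$ or in the closure of $\HH\setminus K_T$. So there is no such loop if $B_2\subset K_T\subset B_R$ at some zero $T$ of $X$.

Choose $m$ with $\PP(K_m\supset B_6)\ge1/2$. Let $\sigma$ be the first zero of $X$ after $m$, and let $\xi=\rad K_\sigma$. By scaling,
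\[
\PP(\xi>R)\le\PP(\sigma>R)+\PP(\rad K_1>\sqrt R).
\]
Both terms decay polynomially: the first is the tail of a Bessel hitting time, and $\rad K_1$ is integrable. So $M=\EE(\xi+5)^q$ is finite for some $q>0$.

Set $T_0=0$ and $R_0=2$. If $K_{T_n}\subset B_{R_n}$, then $g_{T_n}-W_{T_n}$ moves points by at most $5R_n$. Apply this map, divide by $R_n$, and run the resulting path until its time $\sigma$. This defines $T_{n+1}$, and the new hull has radius at most $R_{n+1}=(\xi_{n+1}+5)R_n$. The steps are i.i.d., and each swallows what remains of $B_2$ with probability at least $1/2$. The probability in question is thus at most $2^{-n}+2^qM^nR^{-q}$. Take $n$ to be a small multiple of $\log R$. The last assertion follows by conformal invariance.
\end{proof}

\begin{lemma}\label{areabound}
There is a constant $C$ such that, for every conformal map $\phi$ of $\HH$ onto a domain $U$,
\[
\EE\Big[\sup_{L\in\cL}\big(\diam\phi(L\cap\HH)\big)^2\Big]\le C\area(U).
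\]
\end{lemma}

\begin{proof}
Tile $\HH$ by the squares $S_I=I\times[|I|,2|I|]$, with $I$ a dyadic interval, and put $d_I=\diam\phi(S_I)$. The mean value inequality for $|\phi'|^2$ on slightly larger squares gives $\sum_Id_I^2\le C\area(U)$.

For $k\ge1$, call $I$ {\bf $k$-bad} if a loop of diameter at least $2^k|I|$ meets $I\times(0,2|I|]$. By Lemma \ref{crossing} and invariance, this has probability at most $C2^{-\alpha k}$. Let $M_k$ be the supremum of $d_I$ over $k$-bad $I$, and let $M_0=\sup_Id_I$. Bounding the supremum by a sum gives
\[
\EE M_k^2\le C2^{-\alpha k}\area(U).
\]

Let $L$ have diameter $h$, which is finite by Lemma \ref{crossing}. Join $w,w'\in L\cap\HH$ by the polygonal path through $w+ih$ and $w'+ih$. This path meets a bounded number of squares of side above $h/4$. For each $k\ge2$ it meets at most four squares with $2^k\le h/|I|<2^{k+1}$. These lie on the vertical segments above $w$ and $w'$, so they are $k$-bad. Hence $|\phi(w)-\phi(w')|\le C\sum_kM_k$, and Minkowski's inequality finishes the proof.
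\end{proof}

No loop contains a real interval, by Lemma \ref{crossing}. So $L\cap\HH$ is dense in $L$, and the bound applies to whole loops in pockets.

\subsection{Uniqueness and local finiteness}

\begin{proposition}\label{recursive}
A recursive ensemble is a $\CLE$, and it is almost surely locally finite.
\end{proposition}

\begin{proof}
Work in the unit disc, fix a root, and enumerate the rational points. At each step take the first point $z$ not yet surrounded and the rooted pocket that contains it. Reveal the necklace from that root, choosing the target so that $z$ is conformally in the position of $z_0$. This surrounds $z$ with conditional probability $p$. So every rational point is eventually surrounded.

By (C1), the same procedure applied to a $\CLE$ gives a sequence of necklaces with the same law, and it reveals every loop of the $\CLE$. Thus the revealed loops of $\cL$ form a $\CLE$. They surround almost every point, so the total area $a_n$ of the pockets left after $n$ steps decreases to $0$.

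By Lemma \ref{areabound}, summed over pockets, the probability that a loop of diameter above $\epsilon$ remains after $n$ steps is at most $C\epsilon^{-2}\EE a_n\to0$. Hence all such loops lie in finitely many of the necklaces, each of which is locally finite. In particular every loop is revealed.
\end{proof}

\section{Symmetry and boundary loops}

In this section we assume (H), and $\cL$ is a rooted $\CLE$.

\subsection{Starting point invariance}

\begin{lemma}\label{once}
Almost surely, neither $\SLE$, nor $\gamma$, nor any bead visits a real point twice. A bead meets $(-\infty,0)$ only in its span. The law of the necklace is preserved by the anticonformal maps that exchange root and target.
\end{lemma}

\begin{proof}
Let $\eta$ be $\SLE$ or $\gamma$. It does not return to $0$, since its hull at once contains a half-disc. Consider either half-line. First visits to its points occur in order of distance from $0$, so by (H) last visits do too. The far end of each gap in the visited set is reached at the hitting time of a rational ray. It is then at once engulfed by the hull, so it is visited only once. By (H), the same holds for the near end.

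At a rational time $u$, the farthest point visited so far is the near end of a gap, because $\SLE$ misses given boundary points and spans have positive length. This point, and therefore every nearer point, has had its last visit by time $u$. So $\eta[0,u]$ and $\eta[u,\infty)$ share no real point, which proves the claim for $\eta$.

Let a bead start at $x$ and visit a real $v\ne x$. Choose a rational time $u$ on its outer arc before the first such visit. The point $v$ lies on $\gamma[u,\infty)$ or inside the span, so it is not on $\gamma[0,u]$. It is therefore a single prime end of $\HH\setminus K_u$, where the rest of the bead is an $\SLE$, and so it is visited once. Likewise $x$ is a single prime end of the bay, and the closing arc reaches it only at its end.

It follows that the outer arcs are exactly the excursions of $\gamma$ from $(-\infty,0]$. This gives the second assertion. It also describes the outer arcs without reference to the direction of time. Applying (H) to $\gamma$ and then to the closing arcs gives the third.
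\end{proof}

Let $\cB=\bigcup_c\cN_c$, where $c$ ranges over a countable dense set of targets. For an open arc $I$ running clockwise from the root, let $\cB(I)$ be the same union restricted to $c\in I$. By (C2), neither depends on the dense set.

\begin{lemma}\label{layer}
$\cB(I)$ is the set of loops of $\cB$ that meet $I$. It is obtained by drawing the necklace along $I$, then the necklace along the base of each lower pocket, and so on. Given these necklaces, the pockets of $\cB(I)$ contain independent rooted $\CLE$'s.
\end{lemma}

\begin{proof}
A bead of any $\cN_c$ that starts in $I$ belongs to $\cB(I)$, by (C2). One that starts beyond $I$ misses $I$, by Lemma \ref{once}. This proves the first assertion. The others follow from (C1) and (C2) once we know that a given $z$ almost surely lies in only finitely many of the nested lower pockets.

The harmonic measures $\omega_0>\omega_1>\cdots$ from $z$ of the successive bases form a killed Markov chain. For $\omega\in[0,1)$, let $\Delta(\omega)$ be the decrease produced by the standard necklace when $z=e^{i\pi\omega}$. Set $\Delta(\omega)=1$ if that point is in no lower pocket. A given point is almost surely off the necklace, so $\Delta$ is almost surely bounded away from $0$ near a given $\omega$. By compactness there is $c>0$ with $\PP(\Delta(\omega)>c)\ge1/2$ for all $\omega\le\omega_0$. So the chain is almost surely killed.
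\end{proof}

\begin{proposition}\label{invariance}
The joint law of $(\cL,\cB)$ is invariant under conformal and anticonformal automorphisms. Consequently $\cL$ is recursive.
\end{proposition}

\begin{proof}
Fix a target $c$. By (C2), $\cB$ consists of $\cN_c$ and, in each pocket with a base $I'$, that pocket's own $\cB(I')$. By Lemmas \ref{once} and \ref{layer}, this description is preserved by the anticonformal maps that exchange $c$ and the root. As $c$ varies, these maps generate all automorphisms. So the law of $\cB$ is invariant, and in particular does not depend on the root.

Now reveal the ensemble $\cB$ of each pocket of $\cB$, and repeat. The joint law of these layers is invariant, because the roots of the pockets do not matter. Each layer surrounds a given remaining point with the same positive probability, so the layers exhaust $\cL$. The last assertion follows from (C1).
\end{proof}

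\subsection{Exploring from the opposite side}

\begin{lemma}\label{allfound}
Almost surely, every loop of $\cL$ that meets $\partial\HH$ belongs to $\cB$.
\end{lemma}

\begin{proof}
By Proposition \ref{invariance}, the probability that $L(z)$ meets an open arc $I$ without belonging to $\cB$ depends only on the harmonic measure $\omega$ of $I$ from $z$. Call it $g(\omega)$. It is nondecreasing in $\omega$.

Take $z=z_0$ and $I=(0,\infty)$, and reveal the necklace along $(-\infty,0)$. On the event in question, $z$ lies in a pocket $U$, and $L(z)$ belongs to the $\CLE$ in $U$. By Lemmas \ref{pocket} and \ref{crossing}, $U$ has a base in $I$ and $L(z)$ meets its interior $I'$. Moreover $L(z)$ is not in the ensemble $\cB$ of $U$. Otherwise, by Lemma \ref{layer}, it would be in $U$'s ensemble $\cB(I')$, which is part of the original $\cB$.

So the same event occurs for $(U,z,I')$. The harmonic measure of $I'$ in $U$ is at most $\omega$, and $z$ lies in a pocket with probability $1-p$. Therefore
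\[
g(\omega)\le(1-p)\,g(\omega),
\]
and $g(\omega)=0$. Finally, from any $z$, finitely many arcs of harmonic measure $\omega$ cover $\partial\HH$.
\end{proof}

\section{The characterization when $4<\kappa<8$}

\subsection{The five properties}

Call an open set $A\subset\HH$ {\bf anchored} if each of its components contains a half-disc centered on $\R$.

\begin{theorem}\label{main}
Let $\cL$ be a random countably infinite collection of non-nested loops. If $4<\kappa<8$, (H) holds, and $\cL$ is a $\CLE$, then $\cL$ has the following properties.
\begin{enumerate}
\item {\bf Conformal invariance.} Conformal automorphisms of $\HH$ preserve its law.
\item {\bf Boundary intersection.} Almost surely some loop meets $\R$, and no loop visits a point of $\R$ twice.
\item {\bf Local finiteness.} If $A\subset\HH$ is open and $\overline A$ misses $[a,b]$, then almost surely only finitely many loops meet both $A$ and $[a,b]$.
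\item {\bf Conformal Markov property.} When there are such loops, let $x$ be the rightmost point of $[a,b]$ on one of them, and let $L$ be that (unique) loop. Let $J$ be its counterclockwise arc from $x$ to the point $y$ where it first enters $A$. Given $J$ and $\cL_{(x,b]}$, the rest of $L$ is an $\SLE$ from $y$ to $x$ in the component of
\[
\HH\setminus\overline{J\cup\textstyle\bigcup\cL_{(x,b]}}
\]
that borders the points just left of $x$. If $A$ is anchored, then $J$ misses $[a,x)$ and this component borders all of $[a,x]$.
\item {\bf Renewal.} Given $\cL_{[a,b]}$, the other loops form independent copies of $\cL$ in the pockets of $\cL_{[a,b]}$.
\end{enumerate}
Conversely, without assuming (H), if $\cL$ has these properties for some $\kappa\ge0$, then $4<\kappa<8$ and $\cL$ is a $\CLE$. For this, property 4 is needed only for anchored $A$.
\end{theorem}

\begin{remark}\label{wording}
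In \cite{S} the last sentence of property 4 is asserted for every $A$. This fails when $A$ is a small disc: a loop can pass over $A$, land on $[a,x)$, and enter $A$ on its way back. Also, \cite{S} stops $J$ on hitting $\partial A$. This agrees with our convention unless a loop can touch $\partial A$ without entering $A$, in which case the choice of $L$ would depend on its future. The proof of the converse works unchanged with either convention, so it covers the converse as printed.
\end{remark}

\begin{proof}[Proof of the first half]
Property 1 is Proposition \ref{invariance}. Property 2 follows from Lemmas \ref{once} and \ref{allfound}, and property 3 from Proposition \ref{recursive}. Put the root at $b$ and let $I=(a,b)$. Then $\cL_{[a,b]}=\cB(I)$ by Lemmas \ref{crossing}, \ref{layer} and \ref{allfound}, so Lemma \ref{layer} gives property 5.

Each loop of $\cB(I)$ is a bead in a domain $U$, which is either $\HH$ or a lower pocket of some generation. It starts at its rightmost point in $I$, and different loops start at different points. Condition on the previous generations, on the contents of the other pockets of $U$'s generation, on the earlier beads in $U$ and the contents of their bays, and on the current bead up to a stopping time. By construction, the rest of the bead is an $\SLE$ aimed at its starting point $x$. These data include $\cL_{(x,b]}$. So at the moment the bead enters $A$, they determine whether it is $L$, and the domain of the $\SLE$ is then the stated component. Summing over the countably many beads gives the conditional law in property 4.

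Suppose $A$ is anchored. No component of $A$ fits in a bay of the first necklace, so if $A$ meets a bay, it meets the outer arc above it. Thus $L$ is a bead of the first necklace and enters $A$ on its outer arc. By Lemma \ref{once}, neither $J$ nor any loop of $\cL_{(x,b]}$ meets $[a,x)$.
\end{proof}

For the converse, assume properties 1--5 from now on. We will show that $\cL$ is recursive. Every loop meets $\HH$, since otherwise by property 2 it would be the circle $\partial\HH$ and would surround the others.

\subsection{Exposed loops and the range of $\kappa$}

\begin{lemma}\label{lt8}
We have $\kappa<8$, and almost surely no loop passes through a given boundary point.
\end{lemma}

\begin{proof}
Property 4 with $b=0$ and $A=\HH\setminus B_r$, $r$ small, shows that at most one loop passes through $0$. Such a loop leaves $0$ without touching $(-\infty,0)$, and after an arbitrarily short arc it is an $\SLE$ in the unbounded component of the complement of that arc.

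Suppose $\kappa\ge8$. The loop $L$ of property 4 then contains $a$, so by invariance a loop passes through $0$ with positive probability. This loop fills $\HH$. By property 5, every loop then meets every interval $[-1/n,1/n]$, and so passes through $0$. There is thus only one loop, a contradiction.

So $\kappa<8$, and a loop through $0$ meets $(-\infty,0)$ in a null set. On the other hand, almost every real point lying on a loop is a density point of that loop's intersection with $\R$. By translation invariance and Fubini's theorem, $0$ almost surely lies on no loop.
\end{proof}

In particular no loop contains a real interval. Property 3 and compactness then show that the loops meeting $\partial\HH$ form a locally finite family.

For a loop $L$ meeting $(-\infty,0)$, let $x(L)$ be its rightmost point there. Call loops with larger $x(L)$ {\bf earlier}. For rational $s<0$, let $U_s$ be the unbounded pocket of $\cL_{[s,0]}$, and let $\lambda_s$ be the leftmost real point of $[s,0]\cup\bigcup\cL_{[s,0]}$. By Lemmas \ref{pocket} and \ref{lt8}, the loops of the copy in $U_s$ meet $(-\infty,0)$ only to the left of $\lambda_s$. The loops in any other pocket meet it only inside that pocket's base, to the right of $\lambda_s$.

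Call $L$ {\bf exposed} if it belongs to the copy in $U_s$ for every rational $s\in(x(L),0)$, and {\bf hidden} otherwise. Equivalently, $L$ is exposed if $x(L)$ is strictly left of the real points of all earlier loops. So the exposed loops of the copy in $U_s$ are the exposed loops of $\cL$ with $x(L)<s$.

If a path from $\infty$ avoids $[s,0]$ and meets some loops of $\cL_{[s,0]}$, then it meets finitely many, and the earliest of them is exposed. Erasing the hidden loops therefore changes neither $U_s$ nor $\lambda_s$. The same holds for the unbounded pocket of any $\cL_{(x,0]}$.

Take rationals $a<s<0$ and a rational open disc $D\supset[a,s]$. When $a<\lambda_s$, we apply property 4 to the copy in $U_s$, the interval $[a,\lambda_s]$ and the set $U_s\setminus\overline D$. This set is anchored in the coordinates of the copy, by the maximum principle. By local finiteness, each exposed loop $L$ is selected by some triple $(a,s,D)$ with $D$ arbitrarily small: choose $D$ around $x(L)$, and then $s$ close to $x(L)$. The copies in the other pockets are independent, so we obtain the following.

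\begin{itemize}
\item[(M)] Given the initial arc $J$ selected by such a triple, and all earlier loops, the rest of an exposed loop $L$ is an $\SLE$ aimed at $x(L)$. For $D$ small, $J$ misses $(-\infty,x(L))$, and the domain is the unbounded component of the complement of $J$ and the earlier loops.
\end{itemize}

The uniqueness in property 4 also shows that distinct exposed loops have distinct $x(L)$.

\begin{lemma}\label{gt4}
We have $\kappa>4$.
\end{lemma}

\begin{proof}
Otherwise, by (M), exposed loops are simple and meet $\R$ once. Then $\lambda_s=s$ for all $s$. So all loops meeting $(-\infty,0)$ are exposed, and by invariance no loop meets $\partial\HH$ at two points.

Let $m(\omega)$ be the probability that $z$ is surrounded by a loop meeting a given arc of harmonic measure $\omega$. It is positive and nondecreasing. Take disjoint intervals $I,I'$, both of harmonic measure $\omega$. A loop meeting $I'$ is not in $\cL_I$. So if it surrounds $z$, then $z$ lies in a pocket of $\cL_I$, where what remains of $I'$ is an arc of harmonic measure at most $\omega$. Property 5 gives $m(\omega)\le(1-m(\omega))\,m(\omega)$, a contradiction.
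\end{proof}

\subsection{The exploration path}

By (M), an exposed loop runs counterclockwise from $x=x(L)$ until it first hits $(-\infty,x)$, at a point $x'$, and then stays in the region it has cut off. We use the words outer arc, span, bay and closing arc as before. The spans $[x',x]$ are disjoint.

The spans cover almost all of $(-\infty,0)$. Indeed, some loop has two real points, so by invariance every interval almost surely contains two points of one loop. The segment between two such points of $(-\infty,0)$ is covered by spans, since each $\lambda_s<s$ lies on an exposed loop. For fixed $v<0$, the covered proportion of $[v-\epsilon,v+\epsilon]$ is thus at least a positive random variable whose law does not depend on $\epsilon$. So $v$ is almost surely not a density point of the uncovered set, and that set is null.

Let $Q$ run along $(-\infty,0]$ from $0$ to $\infty$, following the outer arc in place of each span. By local finiteness, $Q$ is continuous and tends to $\infty$. By (M), its hulls $K_t$ grow strictly along each outer arc, so we may parameterize it by capacity. At the end $\tau$ of an outer arc, $\HH\setminus K_\tau=U_s$ for every rational $s$ inside the span. The image under $g_\tau$ of the rest of $Q$ is the corresponding path of the copy.

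\begin{lemma}\label{force}
The hulls $K_t$ form a Loewner chain with continuous $W$ and $O$. Moreover $X=W-O$ is positive for almost every $t$, and $O_t=-2\int_0^tX_s^{-1}ds$.
\end{lemma}

\begin{proof}
By the local growth criterion \cite[Section 4.1]{La}, we need $g_t(K_{t+h}\setminus K_t)$ to shrink, as $h\downarrow0$, to a point $W_t$ that is continuous in $t$. Inside an outer arc (M) gives this, and it also gives left continuity at the end of the arc.

Let $t$ be a time not inside an outer arc, and set $W_t=O_t$. Let $\tau\le t$ be $0$ or the end of an outer arc. The diameter of a curve started on $\R$ is comparable to $\lim_{y\to\infty}y\,\PP(\text{Brownian motion from $iy$ hits it before }\R)$ \cite[Section 3.4]{La}. Applying $g_\tau$ can only decrease this limit, so
\[
\diam g_\tau(Q[\tau,t+h])\le C\diam Q[\tau,t+h].
\]
Hence, for $u\in[\tau,t+h]$, the points $W_u$, $O_u$ and the set $g_u(K_{t+h}\setminus K_u)$ lie within $C'\diam Q[\tau,t+h]$ of $O_\tau$. We can take either $\tau=t$ or $\tau\uparrow t$, so the first assertion follows.

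For $v<0$, let $h_t(v)$ equal $g_t'(v)$ until $v$ is swallowed, and $0$ afterwards. By Loewner's equation it is $C^1$ and decreasing in $t$ before the swallowing time. The image of a span shrinks to a point as its outer arc ends. So for almost every $v$ in a span, and hence for almost every $v<0$, the function $h_t(v)$ reaches $0$ without a jump and is absolutely continuous. For $u<\ell_t$,
\[
O_t-g_t(u)=\int_u^0h_t(v)\,dv .
\]
By Fubini's theorem this is nonincreasing and absolutely continuous in $t$. Thus $O$ is absolutely continuous, and $O_t'\le2/(g_t(u)-W_t)$ almost everywhere. Letting $u\uparrow\ell_t$ through rationals gives $O_t'\le-2/X_t$. This forces $X_t>0$ for almost every $t$. Where $X_t>0$ we are inside an outer arc, and $O_t'=-2/X_t$.
\end{proof}

\begin{proof}[Proof of the converse]
Let $T$ be a stopping time for $Q$, and suppose it falls inside or at the end of the outer arc of a loop $L$. Given $Q[0,T]$ and the earlier loops, the rest of $L$ is an $\SLE$ aimed at $x(L)$. To see this, consider the event that a given triple $(a,s,D)$ selects $L$ and that $L$ enters $U_s\setminus\overline D$ before $T$. It is determined by the conditioning data. On it, the claim follows from (M) and the strong Markov property of $\SLE$. These countably many events cover all cases.

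{\bf The path.} Apply this at the successive times when $X$ reaches $\epsilon$ after visiting $0$. From each such time until its next zero, $X$ obeys \eqref{sde}. So if $f\in C^2$ vanishes near $0$, then
\[
f(X_t)-\int_0^t\Big(\frac\kappa2f''(X_s)+\frac{\kappa-4}{X_s}f'(X_s)\Big)ds
\]
is a local martingale with quadratic variation $\kappa\int_0^tf'(X_s)^2ds$. Let $f''\ge0$ increase to $2$ on $(0,\infty)$. Since $X>0$ almost everywhere, bounded convergence shows that $X_t^2-(3\kappa-8)t$ is a local martingale with quadratic variation $4\kappa\int_0^tX_s^2ds$. Thus $X^2/\kappa$ is a squared Bessel process of dimension $3-8/\kappa$ \cite[Chapter XI]{RY}. By Lemma \ref{force}, $Q$ is an $\SLEr$. In particular that process is a continuous path tending to $\infty$, as Sections 2 and 3 require.

{\bf The closing arcs.} Take $T$ to be the hitting time of $(-\infty,s]$, with $s$ rational. It is the end of the outer arc whose span contains $s$. Given the past, the closing arc is an $\SLE$ in its bay. The later exposed loops come from an independent copy in $U_s=\HH\setminus K_T$, so they carry no further information about it. Hence the closing arcs are conditionally independent given $Q$, and the exposed loops form a necklace.

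{\bf The pockets.} The hulls exhaust $\HH$. So each loop outside the necklace lies in a bounded pocket of some $\cL_{[s,0]}$, and hence in a pocket of the necklace. For a hidden loop $L$, the latter pocket has $x(L)$ inside its base.

Fix $z$, and suppose it lies in a pocket $V$ of the necklace. There is a rational $s$ such that the beads meeting $[s,0]$ cut $V$ off from $\infty$ and $V$ has no base meeting $[s,0]$. If $V$ is a lower pocket, take $s$ between its base and the starting point of the bead above it. Otherwise take $s$ far to the left. For each $s$, this event is determined by the beads meeting $[s,0]$. On it, no hidden loop of $\cL_{[s,0]}$ lies in $V$, so $V$ is a pocket of $\cL_{[s,0]}$. By property 5, the loops in $V$ form a copy of $\cL$, conditionally on all the other loops.

Thus $\cL$ is recursive, and by Proposition \ref{recursive} it is a $\CLE$.
\end{proof}

\section{Open problems}

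Proposition \ref{recursive} derives local finiteness from the recursion, but we used property 3 to establish the recursion.

\begin{problem}
If property 4 is formulated so that it does not presuppose property 3, can property 3 be dropped from the converse?
\end{problem}

Reversibility entered only through Lemma \ref{once}.

\begin{problem}
Is there an elementary derivation of the symmetry of the necklace from the reversibility of $\SLE$ alone?
\end{problem}

\begin{thebibliography}{99}

\bibitem{DM} C.~Doherty and J.~Miller. The square summability of the CLE complementary component diameters. arXiv:2509.19204.

\bibitem{GMQ} E.~Gwynne, J.~Miller and W.~Qian. Conformal invariance of $\mathrm{CLE}_\kappa$ on the Riemann sphere for $\kappa\in(4,8)$. arXiv:1811.00514.

\bibitem{JS} P.~W. Jones and S.~Smirnov. Removability theorems for Sobolev functions and quasiconformal maps. {\em Ark. Mat.}, 38:263--279, 2000.

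\bibitem{KS} A.~Kemppainen and S.~Smirnov. Conformal invariance of boundary touching loops of FK Ising model. arXiv:1509.08858.

\bibitem{La} G.~F. Lawler. {\em Conformally invariant processes in the plane}. American Mathematical Society, 2005.

\bibitem{LSW} G.~F. Lawler, O.~Schramm and W.~Werner. Conformal invariance of planar loop-erased random walks and uniform spanning trees. {\em Ann. Probab.}, 32:939--995, 2004.

\bibitem{IG1} J.~Miller and S.~Sheffield. Imaginary geometry I: interacting SLEs. {\em Probab. Theory Related Fields}, 164:553--705, 2016.

\bibitem{IG3} J.~Miller and S.~Sheffield. Imaginary geometry III: reversibility of $\mathrm{SLE}_\kappa$ for $\kappa\in(4,8)$. {\em Ann. of Math.}, 184:455--486, 2016.

\bibitem{IG4} J.~Miller and S.~Sheffield. Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees. {\em Probab. Theory Related Fields}, 169:729--869, 2017.

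\bibitem{MSW} J.~Miller, S.~Sheffield and W.~Werner. CLE percolations. {\em Forum Math. Pi}, 5:e4, 2017.

\bibitem{Po} Ch.~Pommerenke. {\em Boundary behaviour of conformal maps}. Springer, 1992.

\bibitem{RY} D.~Revuz and M.~Yor. {\em Continuous martingales and Brownian motion}. Springer, third edition, 1999.

\bibitem{RS} S.~Rohde and O.~Schramm. Basic properties of SLE. {\em Ann. of Math.}, 161:883--924, 2005.

\bibitem{SW} O.~Schramm and D.~B. Wilson. SLE coordinate changes. {\em New York J. Math.}, 11:659--669, 2005.

\bibitem{S} S.~Sheffield. Exploration trees and conformal loop ensembles. {\em Duke Math. J.}, 147:79--129, 2009. Statements and numbering refer to arXiv:math/0609167.

\bibitem{ShW} S.~Sheffield and W.~Werner. Conformal loop ensembles: the Markovian characterization and the loop-soup construction. {\em Ann. of Math.}, 176:1827--1917, 2012.

\bibitem{Z} D.~Zhan. Time-reversal of multiple-force-point $\mathrm{SLE}_\kappa(\underline\rho)$ with all force points lying on the same side. arXiv:1906.06005.

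\end{thebibliography}

\end{document}
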